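\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[centering, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\git}{/\!\!/}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Bott vanishing for quotients of $(\PP^1)^n$ using polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres proved that, in characteristic zero, every stable GIT quotient $Y$ of $(\PP^1)^n$ by $PGL_2$ satisfies Bott vanishing: $H^q(Y,\Omega^j_Y\otimes L)=0$ for $q>0$ and $L$ ample. We give a short, self-contained proof. Regarding differential forms as twisted polyvector fields, we resolve $\Omega^j_Y\otimes L$ by a complex in non-positive degrees. A weight count moves the computation to $(\PP^1)^n$, where the higher cohomology vanishes for degree reasons.
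\end{abstract}

\maketitle

\section{Introduction}

Bott vanishing is the following property of a smooth projective variety $Y$:
\begin{equation}\label{bott}
H^q(Y,\Omega_Y^j\otimes L)=0\quad\text{for all } q>0,\ j\geq 0 \text{ and all ample line bundles } L.
\end{equation}
It holds for toric varieties and fails for many flag varieties (see \cite{BTLM}). The first non-toric Fano example, found by Totaro \cite{Tot}, was the quintic del Pezzo surface. That surface is a quotient of $(\PP^1)^5$, and Torres extended the result to any number of points and any generic weights.

\begin{theorem}[{Torres \cite[Theorem 1.1]{Tor}}]\label{main}
Let $X=(\PP^1)^n$ over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\mathcal{L}$ be an ample line bundle on $X$, linearized for the diagonal action of $PGL_2$, for which every semi-stable point is stable. Then \eqref{bott} holds for $Y=X\git_{\mathcal{L}}PGL_2$.
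\end{theorem}

The only earlier proof we know is the one in \cite{Tor}. It represents $\Omega^j_Y$ by the $j$-th exterior power of the cotangent complex $\Omega_X\to\g^\vee\otimes\OO_X$, where $\g=\mathfrak{sl}_2$, and passes from $Y$ to $X$ by the quantization theorem of Teleman and Halpern-Leistner \cite{Tel,HL}. This exterior power lies in degrees $0,\dots,j$, so one must still show that a complex of invariant sections is exact in positive degrees. That is the bulk of the proof. It takes Koszul resolutions on $X\times\PP^2$ and $X\times\PP^1$, the explicit computation of a differential in a spectral sequence, a study of Pl\"ucker relations among graphs for $j=1,2$, and an induction on $j$. Quotients with an unstable divisor are handled separately, by Bott vanishing for toric varieties.

We avoid all of these steps by resolving from the other side. Put $p=\dim Y-j$, so that $\Omega_Y^j=\Lambda^pT_Y\otimes\omega_Y$. The $p$-th exterior power of the \emph{tangent} complex $\g\otimes\OO_X\to T_X$, tensored with $\omega_X$, is a complex
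\begin{equation}\label{left}
\Sym^p\g\otimes\Omega_X^n\longrightarrow\cdots\longrightarrow\g\otimes\Omega_X^{j+4}\longrightarrow\Omega_X^{j+3}
\end{equation}
which also represents $\Omega_Y^j$. It lies in degrees $-p,\dots,0$, so after quantization there is no exactness left to prove. In exchange, the weight condition needed for quantization is no longer automatic. The only stratum where this matters is the small diagonal, and there the condition follows from the pigeonhole principle.

In Section \ref{quotient section} we extend an ample line bundle on $Y$ to a suitable line bundle $\OO_X(d_1,\dots,d_n)$. A reduction of this kind appears in \cite[\S6.1]{Tor}, and the inequality $\sum d_i\geq 2n$ appears in \cite[\S6.2]{Tor}, with a different proof and for a different purpose. In Section \ref{quantization section} we prove the case of the quantization theorem that we need, by Teleman's argument; a reader willing to quote \cite{HL} can skip that proof. In Section \ref{koszul section} we estimate the weights of \eqref{left}, much as \cite[\S3]{Tor} does for the cotangent complex, and deduce Theorem \ref{main}. A related use of quantization is in \cite{BBFPR}, where it is combined with a resolution of the tangent bundle to show that this bundle has no higher cohomology on many quiver moduli.

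\section{The quotient and its ample line bundles}\label{quotient section}

We keep the hypotheses of Theorem \ref{main} and assume $Y\neq\emptyset$. We work with $G=SL_2$, acting through $PGL_2$. Taking invariants is exact on rational $G$-modules. Since $G$ is connected and has no nontrivial characters, a line bundle on a $G$-variety has at most one linearization \cite[Proposition 1.4]{MFK}, so isomorphisms of linearized line bundles are automatically equivariant. The line bundles on $X$ are the $\OO_X(d)$ with $d\in\mathbb{Z}^n$, and all of them are linearized. Write $\mathcal{L}=\OO_X(w)$, where all $w_i>0$.

\begin{notation}
All weights refer to the subgroup $t\mapsto\operatorname{diag}(t^{-1},t)$ of $G$. Thus $\OO_{\PP^1}(r)$ has weight $r$ at $\infty=(1:0)$ and weight $-r$ at $0=(0:1)$, and the affine coordinate $u_i$ on the $i$-th factor of $X$ has weight $2$. For $I\subset\{1,\dots,n\}$, let $z_I\in X$ be the point whose $i$-th coordinate is $\infty$ for $i\in I$ and $0$ for $i\in I^c$. The weight of $\OO_X(d)$ at $z_I$ is
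\[
\mu_I(d)=\sum_{i\in I}d_i-\sum_{i\in I^c}d_i .
\]
We call $I$ \emph{heavy} if $\mu_I(w)>0$. The \emph{blocks} of a point $x\in X$ are the classes of the equivalence relation $x_i=x_k$ on $\{1,\dots,n\}$.
\end{notation}

\subsection{Stability}

By the Hilbert--Mumford criterion, $x$ is semi-stable (resp.\ stable) if and only if $\mu_I(w)\leq 0$ (resp.\ $<0$) for each of its blocks $I$; see \cite[Chapter 11]{Dol}. If $\mu_I(w)$ were zero for some $I$, then $z_I$ would be strictly semi-stable. Hence exactly one of $I$ and $I^c$ is heavy. No singleton is heavy, because $X^{ss}\neq\emptyset$.

It follows that a semi-stable point has at least three blocks. Moving three distinct coordinates to $0,1,\infty$ shows that the quotient map $\pi:X^{ss}\to Y$ is a Zariski locally trivial principal $PGL_2$-bundle, and that $Y$ is smooth of dimension $n-3$. In particular, for a vector bundle $F$ on $Y$,
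\begin{equation}\label{descent}
H^q(Y,F)=H^q(X^{ss},\pi^*F)^G .
\end{equation}

Any two heavy sets meet, so an unstable point has exactly one heavy block. Therefore $X\setminus X^{ss}$ is the disjoint union of the strata
\[
S_I=\{x\in X\mid I\text{ is a block of }x\},\qquad I\text{ heavy}.
\]
The stratum $S_I$ contains $z_I$ and is open in the diagonal $\bigcup_{J\supset I}S_J$. It is smooth of codimension $|I|-1$, and all the weights of its normal space at $z_I$ equal $2$.

\subsection{Ample line bundles}

The next lemma applies whether or not the unstable locus contains a divisor.

\begin{lemma}\label{ample}
Let $L$ be an ample line bundle on $Y$. Then $\pi^*L\cong\OO_X(d)|_{X^{ss}}$ for some $d\in\mathbb{Z}^n$ such that
\begin{enumerate}
\item[(a)] $d_i\geq 1$ for every $i$;
\item[(b)] $\mu_I(d)>0$ for every heavy $I$;
\item[(c)] $d_1+\dots+d_n\geq 2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
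As $X$ is smooth, $\pi^*L$ extends to some $\OO_X(d)$. Let $L_0$ be the descent of $\mathcal{L}$ to $Y$, and choose $m>0$ such that $L^m\otimes L_0^{-1}$ is globally generated. Then $\OO_X(md-w)|_{X^{ss}}$ is generated by finitely many invariant sections. On $X$ they can have poles only along the divisors contained in $X\setminus X^{ss}$. After twisting $\OO_X(d)$ by a large multiple of the sum of these divisors, we may assume that the sections are regular on $X$.

Put $e=md-w$. Since $\OO_X(e)$ has a nonzero section, all $e_i\geq 0$, which gives (a).

Let $I$ be heavy, and consider the affine space
\[
\{x\in X\mid x_i=0\text{ exactly when }i\in I^c\}=\Spec\Bbbk[u_i^{-1}:i\in I],
\]
whose origin is $z_I$. Its coordinates have weight $-2$, so the sections of $\OO_X(e)$ over it have weights at most $\mu_I(e)$. Its general point is semi-stable, because each block is $I^c$ or a singleton. So one of our invariant sections restricts to a nonzero section, of weight $0$. Thus $\mu_I(e)\geq 0$, and $m\mu_I(d)=\mu_I(e)+\mu_I(w)>0$. This is (b).

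Finally, $-1\in G$ acts trivially on $\pi^*L$, so $\sum d_i=2k$ for an integer $k>0$. The $n$ partial sums $d_1,\ d_1+d_2,\ \dots,\ d_1+\dots+d_n$ are distinct elements of $\{1,\dots,2k\}$. If $k<n$, two of them are congruent modulo $k$, and so differ by exactly $k$. Then $\mu_I(d)=\mu_{I^c}(d)=0$ for some $I$, contradicting (b). This proves (c).
\end{proof}

\section{Weights and quantization}\label{quantization section}

For a complex $F^\bullet$, we write $\HH^q(F^\bullet)$ for its cohomology and $H^q(-,F^\bullet)$ for its hypercohomology. If $F^\bullet$ is a complex of $G$-equivariant vector bundles, its \emph{weights at $z_I$} are the weights that occur in the vector spaces $\HH^q(F^\bullet|_{z_I})$, $q\in\mathbb{Z}$. Note that we first take the fiber and then take cohomology.

Proposition \ref{quantization} below is a special case of \cite[Theorem 3.29]{HL}, and its proof follows \cite[\S2]{Tel}. We begin with a single stratum.

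\begin{lemma}\label{stratum}
Let $I$ be heavy, and let $F^\bullet$ be a bounded complex of equivariant vector bundles on $S_I$ whose weights at $z_I$ are positive. Then $H^q(S_I,F^\bullet)^G=0$ for all $q$.
\end{lemma}

\begin{proof}
Let $f:S_I\to\PP^1$ send $x$ to the common value of the $x_i$, $i\in I$. This map is equivariant and affine, and its fiber over $\infty$ is $A=\Spec\Bbbk[u_i:i\in I^c]$. Let $\m=(u_i:i\in I^c)$ be the ideal of $z_I$ in $A$, and let $M^\bullet$ be the complex of global sections of $F^\bullet|_A$. As the $u_i$ have weight $2$, the cohomology of each quotient
\[
\m^kM^\bullet/\m^{k+1}M^\bullet=F^\bullet|_{z_I}\otimes\m^k/\m^{k+1}
\]
has positive weights. For $k\gg0$, the terms of $\m^kM^\bullet$ themselves have positive weights. Hence every $\HH^q(M^\bullet)$ has positive weights.

Let $B\subset G$ be the stabilizer of $\infty$. Taking the fiber at $\infty$ is an exact equivalence from equivariant quasi-coherent sheaves on $\PP^1=G/B$ to rational $B$-modules. It sends $f_*F^\bullet$ to $M^\bullet$, and $\OO_{\PP^1}(r)$ to the character of weight $r$. Since $B$ is connected and solvable, each $\HH^q(f_*F^\bullet)$ is therefore a filtered union of iterated extensions of line bundles $\OO_{\PP^1}(r)$ with $r>0$. These have no invariant sections and no $H^1$. So $H^q(S_I,F^\bullet)^G=H^q(\PP^1,f_*F^\bullet)^G=0$ for all $q$.
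\end{proof}

\begin{proposition}\label{quantization}
Let $E^\bullet$ be a bounded complex of equivariant vector bundles on $X$. Suppose that, for every heavy $I$, its weights at $z_I$ are greater than $-2(|I|-1)$. Then
\[
H^q(X,E^\bullet)^G\cong H^q(X^{ss},E^\bullet)^G\quad\text{for all }q.
\]
\end{proposition}

\begin{proof}
Add the strata $S_I$ to $X^{ss}$ one at a time, in order of increasing $|I|$. Each step produces an invariant open set $U\subset X$ in which the new stratum $S=S_I$ is closed. By the long exact sequence of cohomology with supports, it suffices to show that $H^q_S(U,E^\bullet)^G=0$ for all $q$.

Let $N$ be the normal bundle of $S$, of rank $c=|I|-1$. As $S$ and $U$ are smooth, the only nonzero local cohomology sheaf of $\OO_U$ along $S$ is $\HH^c_S(\OO_U)$, and the order of the pole gives it an exhaustive increasing filtration with quotients $\det N\otimes\Sym^kN$, $k\geq0$ (see \cite[\S2]{Tel}). Thus $H^q_S(U,E^\bullet)=H^{q-c}(U,E^\bullet\otimes\HH^c_S(\OO_U))$, and the complex on the right is filtered with quotients
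\[
E^\bullet|_S\otimes\det N\otimes\Sym^kN .
\]
The factor $\det N\otimes\Sym^kN$ has weight $2c+2k$ at $z_I$, so these quotients have positive weights there. By Lemma \ref{stratum} they have no invariant hypercohomology. The result follows, since hypercohomology commutes with filtered unions.
\end{proof}

\section{The Koszul complex of polyvector fields}\label{koszul section}

For a map $\phi:V\to W$ of finite-dimensional vector spaces, or of vector bundles, let $\Lambda^p\phi$ be the complex
\[
\Sym^pV\longrightarrow\Sym^{p-1}V\otimes W\longrightarrow\cdots\longrightarrow V\otimes\Lambda^{p-1}W\longrightarrow\Lambda^pW
\]
in degrees $-p,\dots,0$. In a (local) basis $v_\alpha$ of $V$, its differential is $h\otimes\beta\mapsto\sum_\alpha\partial h/\partial v_\alpha\otimes\phi(v_\alpha)\wedge\beta$. We recall a standard fact (cf.\ \cite[\S2.4]{Wey}).

\begin{lemma}\label{linear algebra}
If $\phi$ is a map of finite-dimensional representations of $\mathbb{G}_m$, then there are isomorphisms of representations
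\[
\HH^{-a}(\Lambda^p\phi)\cong\Sym^a(\ker\phi)\otimes\Lambda^{p-a}(\coker\phi).
\]
\end{lemma}

\begin{proof}
Choose equivariant splittings $V=\ker\phi\oplus R$ and $W=R\oplus\coker\phi$, with $\phi$ the identity on $R$. Then $\bigoplus_p\Lambda^p\phi$ is the tensor product of the de Rham complex $\Sym R\otimes\Lambda R$ of a polynomial ring and of $\Sym(\ker\phi)\otimes\Lambda(\coker\phi)$, with zero differential. In characteristic zero, the cohomology of the first factor consists of the constants.
\end{proof}

Now fix an ample line bundle $L$ on $Y$ and an integer $0\leq j\leq n-3$. Choose $d$ as in Lemma \ref{ample} and put $p=n-3-j$. Let $\phi:\g\otimes\OO_X\to T_X$ be the derivative of the action, and define
\[
E^\bullet=\Lambda^p\phi\otimes\omega_X(d).
\]
This is the complex \eqref{left} twisted by $\OO_X(d)$.

\begin{lemma}\label{weights}
For every heavy $I$, the weights of $E^\bullet$ at $z_I$ are greater than $-2(|I|-1)$.
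\end{lemma}

\begin{proof}
The weights of $\g$ are $-2,0,2$. The tangent space $T_X|_{z_I}$ has the weight $2$ with multiplicity $|I|$ and the weight $-2$ with multiplicity $|I^c|$. So $\omega_X(d)$ has weight $\mu_I(d)-2|I|+2|I^c|$ at $z_I$.

Suppose $I^c\neq\emptyset$. Since $\g$ surjects onto the tangent space of each factor, $\phi|_{z_I}$ is nonzero in both weights $2$ and $-2$. Hence its kernel has weight $0$, and the weight $-2$ occurs $|I^c|-1$ times in its cokernel. By Lemma \ref{linear algebra}, the weights of $\Lambda^p\phi$ at $z_I$ are at least $-2(|I^c|-1)$. Those of $E^\bullet$ are then at least $\mu_I(d)-2(|I|-1)$, and $\mu_I(d)>0$ by Lemma \ref{ample}(b).

Suppose $I^c=\emptyset$. Then $\omega_X(d)$ has weight $\sum d_i-2n$, which is non-negative by Lemma \ref{ample}(c). Every term of $\Lambda^p\phi|_{z_I}$ has weights at least $-2p$, and $-2p>-2(n-1)$.
\end{proof}

\subsection{Proof of the main theorem}

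It remains to compare $E^\bullet$ with $\Omega^j_Y\otimes L$ and to look at its terms.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $0\leq j\leq\dim Y=n-3$; let $E^\bullet$ be as above. Since $\pi$ is a principal bundle, we have an equivariant exact sequence of vector bundles
\[
0\longrightarrow\g\otimes\OO_{X^{ss}}\overset{\phi}{\longrightarrow}T_{X^{ss}}\longrightarrow\pi^*T_Y\longrightarrow0 .
\]
Taking determinants gives $\omega_{X^{ss}}\cong\pi^*\omega_Y$. By Lemma \ref{linear algebra} (with trivial action), the natural map $\Lambda^p\phi|_{X^{ss}}\to\pi^*\Lambda^pT_Y$ is a quasi-isomorphism on every fiber, hence a quasi-isomorphism. So $E^\bullet|_{X^{ss}}$ is an equivariant resolution of $\pi^*(\Lambda^pT_Y\otimes\omega_Y\otimes L)=\pi^*(\Omega^j_Y\otimes L)$. By \eqref{descent}, Proposition \ref{quantization} and Lemma \ref{weights},
\begin{equation}\label{transfer}
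H^q(Y,\Omega_Y^j\otimes L)\cong H^q(X^{ss},E^\bullet)^G\cong H^q(X,E^\bullet)^G .
\end{equation}

The term $E^{-a}=\Sym^a\g\otimes\Omega_X^{j+3+a}(d)$ is a direct sum of line bundles whose degree on the $i$-th factor is $d_i$ or $d_i-2$. These degrees are at least $-1$ by Lemma \ref{ample}(a), so $E^{-a}$ has no higher cohomology, by the K\"unneth formula. Therefore $H^q(X,E^\bullet)$ is the cohomology of the complex of global sections of $E^\bullet$. That complex has no terms in positive degrees, so the groups \eqref{transfer} vanish for $q>0$.
\end{proof}

\begin{remark}
Since \eqref{transfer} also holds for $q\leq0$, the proof gives the dimension of the space of sections:
\[
h^0(Y,\Omega^j_Y\otimes L)=\sum_{a=0}^{n-3-j}(-1)^a\dim\bigl(\Sym^a\g\otimes H^0(X,\Omega_X^{j+3+a}(d))\bigr)^G .
\]
For the quintic del Pezzo surface with $L=\omega_Y^{-1}$, we can take $d=(2,2,2,2,2)$. With $j=0$, the formula gives the familiar value $h^0(Y,\omega_Y^{-1})=10-5+1=6$.
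\end{remark}

\end{document}
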